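# Geiser involutions of $\mathbf P^n$ and stable conjugacy

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper deals with elements of order $2$ in the complex Cremona group $\mathrm{Cr}_n=\mathrm{Bir}\,\mathbf P^n$. For $n=2$, Bayle and Beauville [B-B] proved that the conjugacy class of an involution is determined by its fixed curve, and that only the Geiser and Bertini involutions preserve no pencil of rational curves. For $n=3$, Prokhorov [P1] gave a rough classification of the involutions fixing a non-uniruled surface. In any dimension the fixed divisors provide conjugacy invariants, which Kresch and Tschinkel have greatly refined (see [K-T]).

We view $\mathrm{Cr}_n$ as the subgroup of $\mathrm{Cr}_N$ acting on the first $n$ variables, and call two elements *stably conjugate* if they are conjugate in some $\mathrm{Cr}_N$. Adding variables makes the fixed divisors ruled, so there is no evident reason for them to remain invariants. The stable invariants in use are cohomological. In the plane, for instance, they recover the genus of the fixed curve [B-P].

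We prove three results, each valid in every dimension $n\ge 2$.

*A fixed divisor of general type with $p_g>0$ is, up to birational equivalence, an invariant of stable conjugacy* (Theorem 2.5).

*If an involution of $\mathbf P^n$ fixes a divisor birational to a hypersurface $B\subset\mathbf P^n$ with canonical singularities, then $\deg B\le 2n$. When equality holds, $B$ determines the involution, and the involution is birationally superrigid* (Theorems 3.2 and 3.4).

*Equality occurs for every $n$* (Proposition 4.2). We call the involutions so constructed Geiser involutions. They preserve no fibration with uniruled fibres, and they are not stably conjugate to any element of $\mathrm{Cr}_{n-1}$. An element of $\mathrm{Cr}_n$ which is stably conjugate to one of them is conjugate to it (Theorem 4.3).

We do not classify all the involutions of $\mathbf P^n$. These results show that such a classification cannot be reduced to lower dimensions, either through fibrations or by adding variables.

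For $n=3$ our Geiser involutions appear as Sarkisov links in [B-L] and [Z]. Superrigidity of double spaces is due to Iskovskikh and Pukhlikov [Pu] in the smooth case, and to Cheltsov and Park [C-P] for nodal $\mathbf Q$-factorial threefolds. Section 2 combines Mumford's action of zero-cycles on forms [M] with a rigidity argument in the manner of [S-V] and [K-E-W]. Section 3 uses adjoint systems, as in [C-E], together with the reduction to curve sections of [Fj] and an estimate in the style of [dF-E-M].

## 1. The fixed divisor

(1.1) We work over $\mathbf C$. A *pair* $(X,\sigma)$ is a normal projective variety with a non-trivial biregular involution. Two pairs are *equivalent* if they are equivariantly birational. They are *stably equivalent* if $X\times\mathbf P^k$ and $X'\times\mathbf P^l$ are equivalent for some $k,l$, the action on the second factors being trivial. For rational varieties these notions amount to conjugacy and stable conjugacy.

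We call a pair *good* if $X$ is smooth and the fixed locus is a divisor. Every pair is equivalent to a good one: take an equivariant resolution, then blow up the fixed components of codimension $\ge2$. For a good pair the quotient $Y=X/\sigma$ is smooth, and $\pi:X\to Y$ is a double covering branched along a smooth divisor $D$. We identify $D$ with the fixed locus.

**Lemma 1.2.** *Let $(X,\sigma)$ be a good pair, with $X$ rationally connected of dimension $n\ge2$.*

a) *We have $H^0(Y,2K_Y+D)=0$.*

b) *For each component $F$ of $D$, the residue map $H^0(Y,K_Y+F)\to H^0(F,K_F)$ is bijective.*

c) *At most one component of $D$ has $p_g>0$.*

*Proof*: Assertion a) follows from $2K_X=\pi^*(2K_Y+D)$. Since $Y$ is rationally connected, $H^0(K_Y)$ and $H^1(K_Y)$ vanish, which gives b). If two components $F_1,F_2$ had $p_g>0$, then $2K_Y+F_1+F_2$ would be effective by b), contrary to a). ∎

(1.3) We denote by $F(\sigma)$ the component with $p_g>0$, when it exists. It is not ruled, so no birational map between smooth projective varieties contracts it. Its birational type therefore depends only on the equivalence class of the pair.

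For example, take the De Jonquières involution $(x,y)\mapsto(x,f(x)/y)$, with $x\in\mathbf A^{n-1}$. If the variety $y^2=f(x)$ has positive geometric genus, it is birational to $F(\sigma)$.

## 2. Stable equivalence

(2.1) Let $(X,\sigma)$ be a good pair. Then $X$ is defined by an equation $w^2=g$ in a line bundle $N$ on $Y$, where $g\in H^0(Y,N^2)$ has divisor $D$. Let $\mathcal X\subset\mathbf P(\mathcal O_Y\oplus N)\times\mathbf A^1$ be the variety
$$t\,z_1^2=g\,z_0^2 ,$$
where $t$ is the coordinate on $\mathbf A^1$.

The generic fibre $X^t$ of $\mathcal X\to\mathbf A^1$ is smooth and projective over $\mathbf C(t)$. Its function field is the subfield of $\mathbf C(X)(\sqrt t)$ fixed by $(\sigma,\sqrt t\mapsto-\sqrt t)$. Hence stably equivalent pairs give stably birational varieties over $\mathbf C(t)$.

The fibre over $0$ is $E+2Y_\infty$. Here $E$ is a $\mathbf P^1$-bundle over $D$, and $Y_\infty=\{z_0=t=0\}$ is a copy of $Y$. Both divisors are Cartier, and $E$ restricts to $D$ on $Y_\infty$.

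For a finitely generated extension $L$ of $\mathbf C$ we put
$$C_X(L)=CH_0\big(X^t\otimes L((t))\big)/2 .$$
A point $P\in X^t(L((t)))$ extends to a section of $\mathcal X$ over $L[[t]]$. This section misses the double component $Y_\infty$ and meets $E$ with multiplicity one. Projecting its closed point to $D$ gives a point $\mathrm{red}(P)\in D(L)$.

**Lemma 2.2.** *Every point of $D(L)$ is of the form $\mathrm{red}(P)$. The class of $P$ in $C_X(L)$ depends only on $\mathrm{red}(P)$.*

*Proof*: Let $y\in D(L)$ and $\mathcal O=L[[t]]$. On a neighbourhood of $y$ in $Y$, trivialize $N$ and choose étale coordinates $(g,x_2,\dots,x_n)$. Over this neighbourhood, the chart $z_0=1$ of $\mathcal X_{\mathcal O}$ has equation $g=tz^2$. Its special fibre is an open part of $D_L$ times the $z$-line, and the map
$$\varepsilon=(z,x_2,\dots,x_n)$$
from this chart to $\mathbf A^n_{\mathcal O}$ is étale. The first assertion follows from Hensel's lemma.

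Let $P,Q$ be two sections reducing to $y$, with closed points $P_0,Q_0$. The difference $\varepsilon(P)-\varepsilon(Q)$ is a multiple of a primitive vector of $\mathcal O^n$, so both points lie on a line $\ell\cong\mathbf A^1_{\mathcal O}$. The curve $\varepsilon^{-1}(\ell)$ is smooth over $\mathcal O$. Let $\Gamma$ be the normalization of its closure in $\mathcal X_{\mathcal O}$, and $\Gamma_0$ the special fibre of $\Gamma$. Then $P-Q$ is a Cartier divisor on $\Gamma$.

We claim that its class in $H^2_{\text{ét}}(\Gamma_0,\mu_2)$ is zero. This is clear if $P_0=Q_0$. Otherwise $P_0$ and $Q_0$ differ only in the coordinate $z$, so the reduction of $\ell$ is parallel to the $z$-axis. Then $\{y\}\times\mathbf A^1_L$ is an open subset of $\Gamma_0$ containing $P_0$ and $Q_0$. Our class comes from that of $P_0-Q_0$ in $H^2_c(\mathbf A^1_L,\mu_2)=\mathbf Z/2$. The latter is the degree modulo $2$, hence zero.

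By proper base change the class of $P-Q$ vanishes in $H^2_{\text{ét}}(\Gamma,\mu_2)$. By the Kummer sequence, $P-Q$ is divisible by $2$ in $\mathrm{Pic}(\Gamma)$. Restrict to the generic fibre and push forward to $X^t\otimes L((t))$. ∎

(2.3) Assume now that $X$ is rationally connected of dimension $n\ge2$, and that $F=F(\sigma)$ exists. Let $T$ be a smooth projective model of $L$. A class $z\in CH_0(F_L)$ extends to a correspondence on $T\times F$, which induces a linear map
$$z^*:H^0(F,K_F)\longrightarrow H^0(T,\Omega_T^{n-1})\subset\Omega^{n-1}_{L/\mathbf C}.$$
Cycles which do not dominate $T$ act as zero on holomorphic forms, so $z^*$ depends only on $z$. For a closed point it is given by restriction followed by the trace, so it is compatible with extensions of $L$ (compare [M]). We denote by $\Lambda(L)$ the additive group of the maps $z^*$.

If $\gamma$ is a $1$-cycle on $Y_L$, then $(F\cdot\gamma)^*=0$. Indeed, by the projection formula this map factors through the Gysin homomorphism $H^{n-1,0}(F)\to H^{n,1}(Y)$, whose target is zero.

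**Lemma 2.4.** *There are homomorphisms $s_L:C_X(L)\to\Lambda(L)/2\Lambda(L)$, compatible with extensions of $L$, such that $s_L(P)=\mathrm{red}(P)^*$ whenever $\mathrm{red}(P)\in F(L)$.*

*Proof*: Let $E_F$ be the component of $E$ above $F$. Given a $1$-cycle on $\mathcal X_{L[[t]]}$, intersect it with the Cartier divisor $E_F$, push the result to $F_L$, and apply (2.3). This defines a homomorphism $CH_1(\mathcal X_{L[[t]]})\to\Lambda(L)$ ([F], 20.1).

By the localization sequence, it suffices to check that each curve $\gamma$ of the special fibre goes into $2\Lambda(L)$.

- If $\gamma\subset Y_\infty$, its image is $(F\cdot\gamma)^*=0$.
- If $\gamma\subset E_F$, we use that $E_F$ and $-2Y_\infty$ restrict to the same class on $E_F$.
- The other components of $E$ do not meet $E_F$.

Intersection with $E_F$ commutes with flat pull-back, which gives the compatibility with extensions of $L$. The value on a point follows from (2.1). ∎

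**Theorem 2.5.** *Let $(X,\sigma)$ and $(X',\sigma')$ be stably equivalent pairs, with $X$ rationally connected and $\dim X'\le\dim X=n$, $n\ge 2$. Suppose that $F(\sigma)$ exists. Then $\dim X'=n$, the divisor $F(\sigma')$ exists, and there are dominant rational maps*
$$F(\sigma)\dashrightarrow F(\sigma')\dashrightarrow F(\sigma).$$
*If $F(\sigma)$ is of general type, these maps are birational.*

*Proof*: We may assume that both pairs are good. Resolve the birational map $X^t\times\mathbf P^k\dashrightarrow X'^t\times\mathbf P^l$ by blowing up smooth centres. We get a smooth projective variety $U$ with morphisms to $X^t$ and $X'^t$.

Over any extension of $\mathbf C(t)$, both morphisms induce isomorphisms on $CH_0$ ([F], 16.1.11), and the first is surjective on rational points. So we have isomorphisms $C_X(L)\cong C_{X'}(L)$, compatible with extensions of $L$, which send the class of a point to the class of a point.

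Put $F=F(\sigma)$ and $L=\mathbf C(F)$. Choose $P$ such that $\mathrm{red}(P)$ is the generic point of $F$. Then $s_L(P)$ is the identity of $H^0(F,K_F)$. Let $P'$ be a point of $X'^t$ with the same class, and let $L_0\subset L$ be the residue field of the point of $D'$ underlying $\mathrm{red}(P')$.

By Lemma 2.2 the class of $P'$ comes from $C_{X'}(L_0)$. Hence the class of $P$ comes from $C_X(L_0)$, and Lemma 2.4 gives
$$\mathrm{Id}=u+2a,\qquad u\in\Lambda(L_0),\quad a\in\Lambda(L).$$
The endomorphism $a$ is induced by an endomorphism of $H^{n-1}(F,\mathbf Z)$. Its eigenvalues are therefore algebraic integers, and none equals $\frac12$. Thus $u$ is injective.

It follows that a smooth projective model of $L_0$ carries a non-zero holomorphic $(n-1)$-form. As $\dim D'\le n-1$, this forces $\dim X'=n$, and $L_0$ is the function field of a component of $D'$ with $p_g>0$. The inclusion $L_0\subset L$ gives the first map, and the second is obtained by symmetry. Finally, a dominant rational self-map of a variety of general type is birational. ∎

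## 3. Double spaces

(3.1) Let $n\ge2$, and let $B\subset\mathbf P^n$ be a hypersurface with canonical singularities, with equation $b=0$. In particular $B$ is normal and irreducible.

For a divisorial valuation $v$ of $\mathbf C(\mathbf P^n)$, let $A(v)$ denote its log discrepancy. We evaluate $v$ on a homogeneous form by dehomogenizing at the centre of $v$. By inversion of adjunction ([K-M], 5.50) the pair $(\mathbf P^n,B)$ is purely log terminal. Its discrepancies are integers, so
$$A(v)-v(b)\ge1\qquad\text{for } v\ne\mathrm{ord}_B. \tag{1}$$

When $\deg B=2n$, we denote by $\pi:X_B\to\mathbf P^n$ the double covering branched along $B$, and by $\sigma_B$ its involution. The divisor $F(\sigma_B)$ is birational to $B$.

**Theorem 3.2.** *Let $(X,\sigma)$ be a rationally connected pair of dimension $n$. Suppose that $F(\sigma)$ is birational to $B$, and that $\deg B\ge2n$. Then $\deg B=2n$, and $(X,\sigma)$ is equivalent to $(X_B,\sigma_B)$.*

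*Proof*: We take the pair to be good, and put $F=F(\sigma)$ and $a=\deg B-n-1\ge n-1$.

*Step 1: a map to $\mathbf P^n$.* Since $B$ is canonical, Lemma 1.2 b) identifies $H^0(Y,K_Y+F)$ with the space of forms of degree $a$ on $\mathbf P^n$. The restriction map
$$H^0(Y,2K_Y+2F)\to H^0(F,2K_F)$$
has kernel $H^0(Y,2K_Y+F)$, which is zero by Lemma 1.2 a). So the quadratic relations between forms of degree $a$ hold on $Y$.

These relations define the Veronese variety. The system $|K_Y+F|$ therefore defines a rational map $\psi:Y\dashrightarrow\mathbf P^n$, extending $F\dashrightarrow B$. Its image contains $B$ and is rationally connected, so $\psi$ is dominant.

Passing to a higher good model does not change $H^0(Y,K_Y+F)$, by Lemma 1.2 b). We may thus assume that $\psi$ is a morphism. Put $h=\psi^*\mathcal O(1)$. Then $K_Y+F-ah$ is effective, and Lemma 1.2 a) gives
$$H^0(Y,K_Y+ah+D-F)=0\qquad\text{and}\qquad H^0(Y,2ah-F)=0. \tag{2}$$

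*Step 2: $\psi$ is birational.* Let $Y_1\subset\dots\subset Y_n=Y$ be the inverse images of a general flag of linear subspaces, with $\dim Y_j=j$. They are smooth and connected. By Kawamata–Viehweg vanishing, $H^1(Y_j,\mathcal O)=0$ for $j\ge2$.

For $j\ge2$ we also have $H^1(Y_j,K_{Y_j}+(j-2)h)=0$: use the same theorem for $j\ge 3$, and Serre duality for $j=2$. So the restriction maps
$$H^0(Y_j,K_{Y_j}+(j-1)h)\to H^0(Y_{j-1},K_{Y_{j-1}}+(j-2)h)$$
are onto. By (2), the curve $Y_1$ has genus $0$.

The maps $H^0(Y_j,h)\to H^0(Y_{j-1},h)$ are also onto, whence $h^0(Y,h)=n+\deg\psi$. On the other hand, (2) shows that $H^0(Y,h)$ injects into $H^0(F,h)=H^0(B,\mathcal O(1))$, which has dimension $n+1$. Thus $\deg\psi=1$.

Consequently $(X,\sigma)$ is equivalent to a double covering $w^2=br$, where $br$ is a square-free form of even degree.

*Step 3: $r$ is a product of linear forms, and $\deg B=2n$.* Suppose that $r$ has an irreducible factor of degree $\ge2$. Let $R\subset D-F$ be its proper transform, and put $R_j=R\cap Y_j$. The divisor $K_{Y_1}+R_1$ has degree $\ge0$ on $Y_1\cong\mathbf P^1$, so it has a non-zero section.

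The obstructions to lifting this section step by step lie in the groups $H^1(Y_j,K_{Y_j}+R_j+(j-2)h)$. For $j\ge3$ they vanish by Kawamata–Viehweg, applied to $Y_j$ and to $R_j$. For $j=2$ the group is dual to $H^1(Y_2,\mathcal O(-R_2))$, which is zero because $R_2$ is connected and $H^1(Y_2,\mathcal O)=0$. So $K_Y+R+(n-1)h$ is effective, contrary to (2). Hence $r=\ell_1\cdots\ell_\delta$ with the $\ell_i$ linear.

Since $K_Y+(n+1)h$ is effective, (2) gives $a\le n$. If $a=n$, then $\deg B$ is odd and $\delta\ge1$. The proper transform $R$ of $\{\ell_1=0\}$ then makes $K_Y+nh+R$ effective, again contrary to (2). So $\deg B=2n$, and $\delta$ is even.

*Step 4: $\delta=0$.* Suppose not. Group the hyperplanes $\ell_2,\dots,\ell_\delta$ according to their trace on $\{\ell_1=0\}$. Some group has odd size, so there is a linear subspace $\Pi$ of codimension $2$ lying on an even number $k\ge2$ of our hyperplanes.

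Renumber so that $\ell_1,\ell_2$ vanish on $\Pi$. If $\Pi\subset B$, then $B$, being normal, is smooth at the generic point of $\Pi$. If in addition $k\ge4$, we choose $\ell_1,\ell_2$ not tangent to $B$ there.

Let $\Omega$ be a generator of $K_{\mathbf P^n}(n+1)$, and put $\eta=\Omega^{\otimes2}/(b\,\ell_1\ell_2)$. Along a prime divisor of $Y$ with valuation $v$, the order of $\eta$ is
$$\big(A(v)-v(b)\big)+\big(A(v)-v(\ell_1\ell_2)\big)-2 .$$
Thus $\eta$ has simple poles along $F$ and along the proper transforms of $\{\ell_1=0\}$ and $\{\ell_2=0\}$. These divisors lie in $D$.

For any other $v$, the first term is $\ge1$ by (1). So is the second, unless $v$ is a monomial valuation in $(\ell_1,\ell_2)$, with coprime weights $\alpha,\beta>0$, in which case it is $0$. A pole can then occur only if $v(b)=\alpha+\beta-1$. Such a pole is simple, and requires $\Pi\subset B$.

- If $k=2$, then $v(br)=2(\alpha+\beta)-1$.
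- If $k\ge4$, then $v(b)=\min(\alpha,\beta)$, so $\alpha=\beta=1$ and $v(br)=k+1$.

In both cases $v(br)$ is odd, so the divisor lies in $D$. We conclude that $\eta$ is a non-zero section of $2K_Y+D$, which contradicts Lemma 1.2 a). ∎

We turn to the rigidity of $(X_B,\sigma_B)$. A linear system is *mobile* if it has positive dimension and no fixed component.

**Lemma 3.3.** *Let $M$ be a mobile system of degree $m$ on $\mathbf P^n$, and $v$ a divisorial valuation whose centre has codimension $c\ge3$. Then $\frac2m\,v(M)\le A(v)-1$.*

*Proof*: Restricting to a general $\mathbf P^c$ preserves $A(v)$, $v(M)$ and the mobility of $M$. So we may assume that $n=c$ and that the centre is a point.

Let $f,g$ be coprime members of $M$, and $\ell=0$ a general hyperplane through the centre. Since $n\ge3$, the forms $f,g$ remain coprime on this hyperplane.

In the affine cone $\mathbf A^{n+1}$, take a general $2$-plane through $0$ inside $\{\ell=0\}$. On this plane the ideal $(f,g)$ has integral closure $\mathfrak m_0^m$, so its log canonical threshold is $2/m$. By repeated inversion of adjunction, the pair
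$$\big(\mathbf A^{n+1},\ (\ell)\cdot(f,g)^{2/m}\big)$$
is log canonical near $0$, hence everywhere by homogeneity. The corresponding pair on $\mathbf P^n$ is then log canonical, which gives $A(v)\ge v(\ell)+\frac2m v(M)$. Since $v(\ell)\ge1$, the lemma follows. ∎

**Theorem 3.4.** *Suppose $\deg B=2n$. Then $X_B$ is a terminal Fano variety, and $(X_B,\sigma_B)$ is birationally superrigid: every equivariant birational map from $X_B$ to an equivariant Mori fibre space is an isomorphism.*

*Proof*: Put $H=\pi^*\mathcal O(1)$. We have $K_{X_B}=\pi^*(K_{\mathbf P^n}+\frac12B)=-H$, and twice any invariant divisor class is a multiple of $H$.

A divisor exceptional over $X_B$ lies above an exceptional valuation $v$ of $\mathbf P^n$. Its log discrepancy is $e\,(A(v)-\frac12v(b))$, where $e\in\{1,2\}$ is the ramification index ([K-M], 5.20). By (1) this is at least $\frac12(A(v)+1)>1$. So $X_B$ is terminal.

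We now use the equivariant Noether–Fano criterion ([C-S], 1.31). It suffices to prove that $(X_B,\lambda\mathcal M)$ is canonical for each invariant mobile system $\mathcal M$ with $\lambda\mathcal M\sim_{\mathbf Q}H$.

Such a system is spanned by invariant divisors $G_i$, and $2G_i=\pi^*\pi_*G_i$. The divisors $\pi_*G_i$ span a mobile system $M$ on $\mathbf P^n$, of some degree $m$. The pair $(X_B,\lambda\mathcal M)$ has the same discrepancies as $(X_B,\frac1m\pi^*M)$. For a centre of codimension $\ge3$, inequality (1) and Lemma 3.3 give
$$e\Big(A(v)-\tfrac12v(b)-\tfrac1m v(M)\Big)\ge1,$$
as required.

Along a centre of codimension $2$ the variety $X_B$ is generically smooth, so it is enough to show that $\pi^*M$ has multiplicity $\le m$ there. Restrict to the inverse image $S$ of a general plane. This is a smooth surface, on which $\pi^*M$ is mobile.

Let $\mu$ be the multiplicity of $\pi^*M$ at a point $x\in S$. If $\pi$ is unramified at $x$, then $\mu\le m$. Otherwise, the inverse image of the tangent line to the branch curve at $\pi(x)$ has multiplicity $\ge2$ at $x$. Intersecting it with a general member gives $2\mu\le2m$. ∎

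## 4. Birational involutions of $\mathbf P^n$

When $n\ge3$ and $B$ is smooth, $X_B$ is not rational [Pu]. We now construct singular hypersurfaces $B$ for which it is.

(4.1) Let $V=\mathbf C^{n+1}$. Let $\mathcal E$ be the space of pairs $(\phi,q)$, where $\phi:V\to\mathbf C^{n-1}$ is a linear map and $q$ is a quadratic form on $V$. The determinant
$$b=\det\begin{pmatrix}q&{}^t\phi\\ \phi&0\end{pmatrix}$$
is a form of degree $2n$ on $\mathcal E$. Choose a general linear subspace $\mathbf P\subset\mathbf P(\mathcal E)$ of dimension $n$, and let $B\subset\mathbf P$ be the hypersurface $b=0$.

**Proposition 4.2.** *The hypersurface $B$ has canonical singularities, and $X_B$ is rational.*

*Proof*: Let $\mathcal Z\subset\mathbf P(\mathcal E)\times\mathbf P(V)$ be defined by $\phi(y)=0$ and $q(y)=0$. It is a projective bundle over $\mathbf P(V)$. Let $\mathcal R\subset\mathcal Z$ be the divisor where the linear map
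$$\big(\phi,\ q(y,\cdot)\big):V/\mathbf Cy\longrightarrow\mathbf C^n$$
is not invertible. For fixed $y$, this map depends linearly on $(\phi,q)$ and takes all possible values. So $\mathcal R$ is irreducible and has the singularities of the generic determinantal hypersurface. These are rational and Gorenstein, hence canonical.

The fibre of the projection $p:\mathcal Z\to\mathbf P(\mathcal E)$ is the quadric $q=0$ in $\mathbf P(\ker\phi)$. Let $\Sigma$ be the locus where $\phi$ is not surjective or $q$ vanishes on $\ker\phi$. It has codimension $3$. Outside $\Sigma$, the map $p$ is a flat double covering with discriminant $b$, ramified along $\mathcal R$.

Let $Z$ and $R$ be the inverse images of $\mathbf P$ in $\mathcal Z$ and $\mathcal R$. By Bertini's theorem $Z$ is smooth and irreducible, and $R$ is irreducible with canonical singularities. It follows that $B$ is smooth outside $\Sigma$, hence normal. Moreover $Z$ and $X_B$ are isomorphic over $\mathbf P\smallsetminus\Sigma$, and $R\to B$ is birational.

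Let $H$ and $J$ be the hyperplane classes of $\mathbf P$ and $\mathbf P(V)$. The variety $Z$ is the complete intersection of $n-1$ divisors of class $H+J$ and one of class $H+2J$, so $K_Z=-H$. The determinant defining $R$ has class $(n-1)H+(H+J)-J=nH$. Thus
$$K_R=(n-1)H=p^*K_B .$$
The morphism $R\to B$ is crepant, so $B$ is canonical.

Finally, the fibre of $Z\to\mathbf P(V)$ over a general point $y$ is cut out in $\mathbf P$ by $n$ independent linear equations. Hence $Z$ is birational to $\mathbf P(V)$. ∎

We call the resulting birational involution of $\mathbf P(V)=\mathbf P^n$ a *Geiser involution*. A general point $y$ determines a unique $(\phi,q)\in\mathbf P$ with $\phi(y)=0$ and $q(y)=0$. The involution sends $y$ to the second point where the line $\mathbf P(\ker\phi)$ meets the quadric $q=0$. For $n=2$ this is the classical Geiser involution.

**Theorem 4.3.** *Let $\sigma\in\mathrm{Cr}_n$ be a Geiser involution, with associated hypersurface $B$.*

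a) *For an involution $\tau\in\mathrm{Cr}_n$, the following are equivalent:*

(i) *$\tau$ is conjugate to $\sigma$;*

(ii) *$\tau$ is stably conjugate to $\sigma$;*

(iii) *$F(\tau)$ exists and is birational to $B$.*

b) *The involution $\sigma$ is not stably conjugate to an element of $\mathrm{Cr}_{n-1}$. In particular, it is not stably linearizable.*

c) *It preserves no rational fibration $\mathbf P^n\dashrightarrow T$ with $0<\dim T<n$ and uniruled general fibre.*

d) *Its centralizer in $\mathrm{Cr}_n$ is finite. It is an extension by $\langle\sigma\rangle$ of the group of projective transformations preserving $B$.*

*Proof*: The variety $B$ is of general type, with $p_g>0$. So (ii) implies (iii) by Theorem 2.5, and (iii) implies (i) by Theorem 3.2. This proves a). Assertion b) also follows from Theorem 2.5.

Given a fibration as in c), the equivariant minimal model program over $T$ (see [P2]) produces a Mori fibre space with a base of positive dimension. This contradicts Theorem 3.4.

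By the same theorem, the centralizer of $\sigma$ consists of automorphisms of $X_B$ commuting with $\sigma_B$. These are the lifts of the projective transformations preserving $B$. Such transformations act faithfully on $B$, which is of general type, so there are finitely many of them. ∎

It remains to see how many classes we have obtained.

**Proposition 4.4.** *Let $n\ge3$. Two Geiser involutions are stably conjugate if and only if their hypersurfaces are projectively equivalent. Their stable conjugacy classes depend on at least $\frac12(3n^3-2n^2-n-2)$ parameters.*

*Proof*: By Theorems 4.3 and 3.4, stable conjugacy amounts to an equivariant isomorphism $X_B\cong X_{B'}$, that is, to a projective equivalence between $B$ and $B'$.

Working in the fibres of $\mathcal Z\to\mathbf P(V)$, one sees that $p^{-1}(\Sigma)$ has codimension $2$. So a projective equivalence lifts to a map $f:Z\dashrightarrow Z'$ which is an isomorphism in codimension one, with $f^*H'=H$.

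By the Lefschetz theorem, $\mathrm{Pic}(Z)=\mathbf ZH\oplus\mathbf ZJ$. The involution acts as $-1$ on $\mathrm{Pic}(Z)/\mathbf ZH$. Composing $f$ with it if necessary, we get $f^*J'=J+kH$ for some integer $k$. Then $f$ pulls back an ample class to an ample class, so it is an isomorphism.

Now $J$ and $J'$ are nef and not ample, while $J+iH$ and $J'+iH'$ are ample for $i>0$. This forces $k=0$. Hence $f$ is induced by an element of $\mathrm{PGL}_{n+1}\times\mathrm{PGL}_{n+1}$.

By the Koszul complex, $Z$ determines the span of its $n-1$ equations of bidegree $(1,1)$. It also determines its last equation, up to a scalar and modulo the others. The subvarieties $Z$ of $\mathbf P^n\times\mathbf P^n$ therefore depend on
$$(n-1)(n^2+n+2)+\tfrac12(n+1)^2(n+2)-n^2$$
parameters. Subtracting $2(n^2+2n)$, the dimension of the group, gives the stated bound. ∎

## References

[B-B] L. Bayle, A. Beauville: *Birational involutions of $\mathbf P^2$*. Asian J. Math. **4**, 11–17 (2000).

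[B-L] J. Blanc, S. Lamy: *Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links*. Proc. London Math. Soc. **105** (2012).

[B-P] F. Bogomolov, Yu. Prokhorov: *On stable conjugacy of finite subgroups of the plane Cremona group, I*. Cent. Eur. J. Math. **11** (2013).

[C-E] G. Castelnuovo, F. Enriques: *Sulle condizioni di razionalità dei piani doppi*. Rend. Circ. Mat. Palermo **14**, 290–302 (1900).

[C-P] I. Cheltsov, J. Park: *Sextic double solids*. Progr. Math. **282**, Birkhäuser (2010).

[C-S] I. Cheltsov, C. Shramov: *Log canonical thresholds of smooth Fano threefolds*. Russian Math. Surveys **63** (2008); numbering of arXiv:0806.2107.

[dF-E-M] T. de Fernex, L. Ein, M. Mustaţă: *Bounds for log canonical thresholds with applications to birational rigidity*. Math. Res. Lett. **10** (2003).

[Fj] T. Fujita: *Remarks on quasi-polarized varieties*. Nagoya Math. J. **115** (1989).

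[F] W. Fulton: *Intersection theory*, 2nd edition. Springer (1998).

[K-E-W] M. Kerz, H. Esnault, O. Wittenberg: *A restriction isomorphism for cycles of relative dimension zero*. Camb. J. Math. **4** (2016).

[K-M] J. Kollár, S. Mori: *Birational geometry of algebraic varieties*. Cambridge University Press (1998).

[K-T] A. Kresch, Yu. Tschinkel: *Invariants in equivariant birational geometry*. arXiv:2602.23998.

[M] D. Mumford: *Rational equivalence of 0-cycles on surfaces*. J. Math. Kyoto Univ. **9** (1969).

[P1] Yu. Prokhorov: *On birational involutions of $\mathbf P^3$*. Izv. Math. **77** (2013).

[P2] Yu. Prokhorov: *Equivariant minimal model program*. Russian Math. Surveys **76** (2021).

[Pu] A. Pukhlikov: *Birational automorphisms of a double space and a double quadric*. Math. USSR Izv. **32** (1989).

[S-V] A. Suslin, V. Voevodsky: *Singular homology of abstract algebraic varieties*. Invent. Math. **123** (1996).

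[Z] S. Zikas: *Rigid birational involutions of $\mathbf P^3$ and cubic threefolds*. J. Éc. polytech. Math. **10** (2023).
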